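\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}

\title{\bf A short proof of the existence of the global random attractor for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beyn, Gess, Lescot and R\"ockner that generalized porous media equations with additive noise have a global random attractor. Compactness of the flow is read off from the basic energy inequality by Fatou's lemma. The argument needs no estimate in a stronger norm, no estimate of a time derivative and no Aubin--Lions lemma. Separately, we give brief derivations of the collapse of the attractor to a point under strong monotonicity, and of the $L^2$-estimates on which the original proof rested.
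\end{abstract}

\noindent{\bf Mathematics Subject Classification}: Primary: 37L55, 60H15. Secondary: 35B41, 76S05.

\noindent{\bf Key words}: Porous medium equation, Additive noise, Random attractor, Compact stochastic flow, Fatou's lemma.

\setcounter{section}{-1}
\section{Introduction}

Random attractors in the sense of \cite{CF94,CDF97} have been constructed for many stochastic partial differential equations. This note concerns the stochastic porous medium equation
\begin{equation}\label{spme}
 dX_t=\Delta\Phi(X_t)\,dt+Q\,dW_t,\qquad t\ge s,
\end{equation}
on a bounded open set $\Lambda\subset\R^d$ with Dirichlet boundary conditions (cf.\ \cite{DPRRW06,PR07}). Here $\Phi$ is monotone, coercive and of polynomial growth, and the state space is $H=H^1_0(\Lambda)^*$. Beyn, Gess, Lescot and R\"ockner \cite[Theorem 4.1]{BGLR11} proved that \eqref{spme} has a global random attractor. Our aim is a simpler proof of this theorem.

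Absorption by a bounded set follows from the energy inequality in $H$. The difficulty is compactness, and it has been handled in two ways. In \cite{BGLR11} the solution is estimated in $L^2(\Lambda)$ at a fixed time, by means of resolvent approximations, Dirichlet forms and a regularity lemma. This requires a ``$\zeta$-monotonicity'' condition on $\Phi$ and differentiability of the noise in space; see \cite{GLR11} for a related abstract result. Gess \cite{G13a,G13b} removed such conditions by adapting a method of Carvalho, Cholewa and Dlotko \cite{CCD99}. In that method the trajectories are bounded in $L^{p+1}(s,t;V)$, where $V=L^{p+1}(\Lambda)$, and their time derivatives are bounded in $L^{(p+1)/p}(s,t;V^*)$. The Aubin--Lions lemma \cite[Ch.~1, Th\'eor\`eme 5.1]{L69} gives a subsequence converging in $L^{p+1}(s,t;H)$, a further subsequence converges at almost every time, and continuity of the flow carries the convergence to time $t$. This is the shortest earlier proof known to us. The method was extended in \cite{GLS20} and remains in use, e.g.\ in \cite{CCL25,K26}.

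We keep the outline of \cite{CCD99,G13a}, that is, bounded absorption together with compactness of the flow, and we keep their last step. What we observe is that this step needs convergence at only \emph{one} intermediate time, and that no compactness of trajectories is required to find one. If $Z^n$ are solutions of the pathwise equation with bounded initial data, the energy inequality and Fatou's lemma give
\[
 \int_s^t\liminf_{n\to\infty}\norm{Z^n_r}_2^2\,dr\le\liminf_{n\to\infty}\int_s^t\norm{Z^n_r}_2^2\,dr<\infty .
\]
So at some time $r$ a subsequence is bounded in $L^2(\Lambda)$, and hence relatively compact in $H$. This line replaces the bound on the time derivative, the Aubin--Lions lemma and the passage to almost everywhere convergence. Choosing a good slice by Fatou's lemma is a familiar device in analysis, but we are not aware of an earlier use of it for this purpose.

Section 1 fixes the setting. Sections 2--4 contain the whole proof of the main result, Theorem \ref{thm:main}. Its hypotheses are weaker than those of \cite{BGLR11}, but this generality is already contained in \cite{G13a}, where even $H$-valued noise is allowed. Our contribution is the proof. The remaining sections are not needed for it. Sections 5 and 6 recover the other principal results of \cite{BGLR11}, namely the one-point attractor and the $L^2$-estimates, and Section 7 ends with a remark on finite coverings.

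\section{Setting and notation}

We write $\norm\cdot_r$ for the norm of $L^r(\Lambda)$ and $\langle f,g\rangle:=\int_\Lambda fg\,d\xi$. The space $H$ is the dual of $H^1_0(\Lambda)$, the latter being normed by $\norm{\nabla u}_2$. If $\lambda_1>0$ is the first Dirichlet eigenvalue of $-\Delta$, then
\begin{equation}\label{poincare}
 \lambda_1\norm v_H^2\le\norm v_2^2,\qquad v\in L^2(\Lambda).
\end{equation}
The embedding $L^2(\Lambda)\subset H$ is compact, being the adjoint of Rellich's embedding. We put $\norm v_2:=\infty$ for $v\in H\setminus L^2(\Lambda)$, so that $\norm\cdot_2$ is lower semicontinuous on $H$.

The following is assumed throughout.

\begin{hypothesis}\label{hyp}
$\Phi:\R\to\R$ is continuous, $\Phi(0)=0$, and there are constants $p\ge1$, $a>0$ and $c,c_1,c_2\ge0$ such that for all $u,v\in\R$
\begin{enumerate}
\item[(A1)] $(\Phi(u)-\Phi(v))(u-v)\ge0$,
\item[(A2)] $\Phi(u)u\ge a|u|^{p+1}-c$,
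\item[(A3)] $|\Phi(u)|\le c_1|u|^p+c_2$.
\end{enumerate}
\end{hypothesis}

Let $V:=L^{p+1}(\Lambda)$ and $q:=(p+1)/p$. In the Gelfand triple $V\subset H\subset V^*$ the Laplacian acts as the isometry $L^q(\Lambda)\to V^*$ given by ${}_{V^*}\langle\Delta f,v\rangle_V=-\langle f,v\rangle$.

Let $W$ be a two-sided Wiener process in a separable Banach space $E$, realized on the canonical space $(\Omega,\mathcal F,P)$ with the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Let $Q:E\to V$ be bounded and linear, and put $N_t:=QW_t$. The case treated in \cite[Theorem 4.1]{BGLR11} is
\begin{equation}\label{finite}
 E=\R^m,\qquad Qx=\sum_{j=1}^m x_j\varphi_j,\qquad \varphi_j\in C^1_0(\Lambda).
\end{equation}
The paths of $N$ are continuous in $V$. By the law of large numbers, the set $\Omega_0$ of those $\omega$ for which $\norm{N_t(\omega)}_V=O(|t|)$ as $t\to-\infty$ has full measure.

We recall the standard construction of the flow (\cite[Theorems 4.2.4 and 4.2.5]{PR07}; see \cite{GLR11} for measurability). For all $\omega\in\Omega$, $s\in\R$ and $x\in H$ there is a unique $Z\in C([s,\infty);H)\cap L^{p+1}_{loc}([s,\infty);V)$ with
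\begin{equation}\label{pathwise}
 Z_t=x-N_s+\int_s^t\Delta\Phi(Z_r+N_r)\,dr,\qquad t\ge s,
\end{equation}
and the solution of \eqref{spme} is $S_t=S(t,s,\omega)x:=Z_t+N_t$. If $\tilde S$ is the solution with another initial value, then $\norm{Z_t}_H^2$ and $\norm{S_t-\tilde S_t}_H^2$ are locally absolutely continuous, and for a.e.\ $t$
\begin{align}
 \tfrac d{dt}\norm{Z_t}_H^2&=-2\langle\Phi(S_t),Z_t\rangle,\label{chain}\\
 \tfrac d{dt}\norm{S_t-\tilde S_t}_H^2&=-2\langle\Phi(S_t)-\Phi(\tilde S_t),S_t-\tilde S_t\rangle.\label{chain2}
\end{align}
By \eqref{chain2} and (A1), each $S(t,s,\omega)$ is nonexpansive on $H$. Uniqueness gives, for $s\le r\le t$,
\begin{equation}\label{flow}
 S(t,s,\omega)=S(t,r,\omega)S(r,s,\omega),\qquad S(t,s,\omega)=S(t-s,0,\theta_s\omega).
\end{equation}
The map $\varphi(t,\omega)x:=S(t,0,\omega)x$ is jointly measurable. Thus $\varphi$ is a continuous random dynamical system (RDS), and $\varphi(t,\theta_{-t}\omega)=S(0,-t,\omega)$.

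\begin{definition}
A compact random set is a family of nonempty compact sets $K(\omega)\subset H$ such that $\omega\mapsto\operatorname{dist}(y,K(\omega))$ is measurable, for the completion of $\mathcal F$, for each $y\in H$. It absorbs $B\subset H$ if, $P$-a.s., $\varphi(t,\theta_{-t}\omega)B\subset K(\omega)$ for all large $t$. A global random attractor is a compact random set $A$ such that, $P$-a.s., $\varphi(t,\omega)A(\omega)=A(\theta_t\omega)$ for all $t>0$ and
\[
 \lim_{t\to\infty}\ \sup_{x\in B}\ \operatorname{dist}\big(\varphi(t,\theta_{-t}\omega)x,A(\omega)\big)=0
 \qquad\text{for all bounded }B\subset H.
\]
\end{definition}

Like \cite{BGLR11}, we rely on the general criterion of Crauel and Flandoli.

\begin{proposition}[{\cite[Theorem 3.11]{CF94}}]\label{prop:CF}
Let $\varphi$ be a continuous RDS on $H$, and suppose that some compact random set $K$ absorbs every bounded $B\subset H$. Then
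\[
 A(\omega)=\overline{\bigcup_{B\text{ bounded}}\Omega_B(\omega)},\qquad
 \Omega_B(\omega):=\bigcap_{T\ge0}\overline{\bigcup_{t\ge T}\varphi(t,\theta_{-t}\omega)B},
\]
is a global random attractor. It is $P$-a.s.\ contained in $K(\omega)$.
\end{proposition}

Below, $C$ denotes constants that may change from line to line and do not depend on $x$, on $\omega$ or on time.

\section{The energy inequality and bounded absorption}

This section contains the only estimate needed for the main theorem. It is the usual one, cf.\ \cite[Section 2]{BGLR11}.

\begin{lemma}\label{lem:energy}
There is a constant $C$ such that, with $g_t:=C(1+\norm{N_t}_{p+1}^{p+1})$, every solution of \eqref{pathwise} satisfies
\begin{equation}\label{energy}
 \frac d{dt}\norm{Z_t}_H^2+\frac a2\norm{Z_t}_2^2\le g_t\qquad\text{for a.e. }t\ge s .
\end{equation}
\end{lemma}

\begin{proof}
For $u,v\in\R$, (A2), (A3) and Young's inequality give
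\[
 2\Phi(u)(u-v)\ge a|u|^{p+1}-C(1+|v|^{p+1})\ge\frac a2(u-v)^2-C(1+|v|^{p+1}).
\]
The second step uses $\frac12(u-v)^2\le u^2+v^2\le 2+|u|^{p+1}+|v|^{p+1}$. Take $u=S_t$ and $v=N_t$, integrate over $\Lambda$ and apply \eqref{chain}.
\end{proof}

\begin{corollary}[Bounded absorption]\label{cor:bounded}
There is a measurable $R:\Omega\to\R_+$ such that for every $\omega\in\Omega_0$ and every bounded $B\subset H$
\[
 S(-1,s,\omega)B\subset\mathcal B(\omega):=\{y\in H:\norm y_H\le R(\omega)\}
\]
for all sufficiently negative $s$.
\end{corollary}

\begin{proof}
Let $\lambda:=a\lambda_1/2$. By \eqref{energy} and \eqref{poincare} we have $\frac d{dt}(e^{\lambda t}\norm{Z_t}_H^2)\le e^{\lambda t}g_t$. Hence for $s\le-1$
\[
 \norm{Z_{-1}}_H^2\le e^{\lambda(s+1)}\norm{x-N_s}_H^2+I(\omega),\qquad
 I(\omega):=\int_{-\infty}^{-1}e^{\lambda(r+1)}g_r\,dr .
\]
On $\Omega_0$ the integral is finite, and the first term tends to $0$ as $s\to-\infty$, uniformly in $x\in B$. Put $R:=\norm{N_{-1}}_H+(1+I)^{1/2}$ on $\Omega_0$ and $R:=0$ elsewhere.
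\end{proof}

\section{Compactness of the flow}

\begin{theorem}\label{thm:compact}
For all $s<t$ and $\omega\in\Omega$, the map $S(t,s,\omega)$ sends bounded subsets of $H$ to relatively compact ones.
\end{theorem}

\begin{proof}
Let $(x_n)$ be bounded in $H$, and let $Z^n$ solve \eqref{pathwise} with $x=x_n$. By Fatou's lemma and \eqref{energy},
\[
 \frac a2\int_s^t\liminf_{n\to\infty}\norm{Z^n_r}_2^2\,dr\le\sup_n\norm{x_n-N_s}_H^2+\int_s^tg_r\,dr<\infty .
\]
Fix $r\in(s,t)$ with $\liminf_n\norm{Z^n_r}_2<\infty$. A subsequence of $(Z^n_r)$ is bounded in $L^2(\Lambda)$, so a further subsequence converges in $H$. Along it,
\[
 S(t,s,\omega)x_n=S(t,r,\omega)(Z^n_r+N_r)
\]
converges as well, because $S(t,r,\omega)$ is continuous.
\end{proof}

\begin{remark}
The proof applies verbatim to any family of continuous maps $S(t,s)$ of a metric space with $S(t,s)=S(t,r)S(r,s)$. If $F\ge0$ has compact sublevel sets, and the functions $r\mapsto F(S(r,s)x)$, $x\in B$, are bounded in $L^1(s,t)$, then $S(t,s)B$ is relatively compact. No regularity of the trajectories in time is involved beyond measurability.
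\end{remark}

\section{Existence of the attractor}

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp}, the RDS $\varphi$ generated by \eqref{spme} has a global random attractor in $H$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:compact}, the set
\[
 K(\omega):=\overline{S(0,-1,\omega)\mathcal B(\omega)}
\]
is compact. It is a random set: if $(x_k)$ is dense in the closed unit ball of $H$, then
\[
 \operatorname{dist}(y,K(\omega))=\inf_k\norm{y-\varphi(1,\theta_{-1}\omega)(R(\omega)x_k)}_H .
\]
For $\omega\in\Omega_0$, bounded $B\subset H$ and large $t$, Corollary \ref{cor:bounded} and \eqref{flow} give
\[
 \varphi(t,\theta_{-t}\omega)B=S(0,-1,\omega)S(-1,-t,\omega)B\subset K(\omega).
\]
Proposition \ref{prop:CF} now applies.
\end{proof}

This completes the proof of \cite[Theorem 4.1]{BGLR11}, under either of the two sets of assumptions made there, since both include Hypothesis \ref{hyp} and \eqref{finite}.

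\section{The attractor under strong monotonicity}

Suppose now that $p>1$ and that for some $\eta>0$
\begin{equation}\label{strong}
 (\Phi(u)-\Phi(v))(u-v)\ge\eta|u-v|^{p+1},\qquad u,v\in\R .
\end{equation}
This condition comes from \cite{DPRRW06} and holds for $\Phi(u)=u|u|^{p-1}$. Let $\gamma>0$ satisfy $\gamma\norm v_H\le\norm v_{p+1}$ for all $v\in V$. One may take $\gamma=\lambda_1^{1/2}|\Lambda|^{\frac1{p+1}-\frac12}$. The next result is that of \cite[Section 5]{BGLR11}, except that the factor involving $|\Lambda|$ is omitted there. We use the same differential inequality and integrate it directly.

\begin{theorem}
Assume \eqref{strong}. For all $s<t$, $\omega\in\Omega$ and $x\ne y$ in $H$,
\begin{equation}\label{contract}
 \norm{S(t,s,\omega)x-S(t,s,\omega)y}_H^2\le\Big(\norm{x-y}_H^{1-p}+(p-1)\eta\gamma^{p+1}(t-s)\Big)^{-\frac2{p-1}} .
\end{equation}
The limit $Y_t(\omega):=\lim_{s\to-\infty}S(t,s,\omega)x$ exists uniformly in $x$ and $\omega$, it does not depend on $x$, and $A(\omega)=\{Y_0(\omega)\}$.
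\end{theorem}

\begin{proof}
Let $h(t)$ be the left side of \eqref{contract}. By \eqref{chain2} and \eqref{strong}, $h'\le-2\eta\gamma^{p+1}h^{(p+1)/2}$ a.e. If $h(t)>0$, then $h\ge h(t)$ on $[s,t]$, and there $(h^{-(p-1)/2})'\ge(p-1)\eta\gamma^{p+1}$. Integration gives \eqref{contract}.

By \eqref{flow} the closed sets $\overline{S(t,s,\omega)H}$ decrease as $s\downarrow-\infty$. By \eqref{contract} their diameters tend to $0$, uniformly in $\omega$. So they shrink to a point $Y_t(\omega)$, and $\Omega_B(\omega)=\{Y_0(\omega)\}$ for every nonempty bounded $B$.
\end{proof}

\section{Estimates in $L^2$}

The proof in \cite{BGLR11} also shows that the attractor is bounded in $L^2(\Lambda)$, and the underlying estimates \cite[Theorem 3.1 and Lemma 3.3]{BGLR11} are of independent interest. We show that the Galerkin scheme, used there for Lemma 3.3, yields all of them at once. Neither resolvents nor Dirichlet forms are needed.

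\begin{hypothesis}\label{hyp2}
The noise is as in \eqref{finite}. There is a function $\zeta:\R\to\R$ with $\zeta(0)=0$ and $\zeta(u)^2\ge a|u|^{p+1}-c$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\varphi_j\in C^2_0(\Lambda)$ for all $j$, and $(\Phi(u)-\Phi(v))(u-v)\ge(\zeta(u)-\zeta(v))^2$ for all $u,v\in\R$.
\item[(ii)] $\Phi\in C^1(\R)$, $\Phi'(u)\le C(1+|u|^{p-1})$ and $\zeta(u)=\int_0^u\sqrt{\Phi'(r)}\,dr$.
\end{enumerate}
\end{hypothesis}

These are Hypotheses 1.1 and 1.4 of \cite{BGLR11}, without the requirement that $\Phi'>0$ a.e. We set
\[
\begin{array}{lll}
 D:=\Delta,& F(u):=a\lambda_1\norm u_{p+1}^{p+1}&\text{in case (i)},\\[3pt]
 D:=\nabla,& F(u):=a\lambda_1\norm u_{p+1}^{p+1}+\kappa\norm{\nabla\Phi(u)}_q^q&\text{in case (ii)},
\end{array}
\]
where the constant $\kappa>0$ is fixed in the proof below.

\begin{theorem}\label{thm:L2}
Assume Hypothesis \ref{hyp2} and let $x\in L^2(\Lambda)$. Then for $s\le t_1\le t_2$
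\begin{equation}\label{L2}
 \norm{Z_{t_2}}_2^2+\int_{t_1}^{t_2}F(S_r)\,dr\le\norm{Z_{t_1}}_2^2+C\int_{t_1}^{t_2}\big(1+\norm{DN_r}_{p+1}^{p+1}\big)\,dr<\infty .
\end{equation}
In case (ii), moreover, $\Phi(S)\in L^q_{loc}([s,\infty);H^{1,q}_0(\Lambda))$.
\end{theorem}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $L^2(\Lambda)$ consisting of Dirichlet eigenfunctions. The heat semigroup maps $L^q$ to $L^\infty$ and is strongly continuous on $L^q$ (see \cite{D89}). Hence the $e_i$ are bounded, and no nonzero $f\in L^q$ annihilates all of them, so their span is dense in $V$.

For $z$ in this span, $w=N_r$ and $u=z+w\in H^1_0\cap L^\infty$, we claim that
\begin{equation}\label{static}
 2\langle\Phi(u),\Delta z\rangle+F(u)\le C\big(1+\norm{Dw}_{p+1}^{p+1}\big).
\end{equation}

\textbf{Case (i).} The inequality in (i) makes $\zeta$ continuous. Convolve $\Phi$ and $\zeta$ with the same nonnegative mollifier and subtract the values at $0$, obtaining $\Phi_\delta$ and $\zeta_\delta$. By Jensen's inequality this pair satisfies the inequality in (i) too, so $\Phi_\delta'\ge(\zeta_\delta')^2$. Thus
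\[
 \langle\Phi_\delta(u),\Delta u\rangle=-\int_\Lambda\Phi'_\delta(u)|\nabla u|^2d\xi\le-\norm{\nabla\zeta_\delta(u)}_2^2\le-\lambda_1\norm{\zeta_\delta(u)}_2^2 .
\]
Letting $\delta\to0$ gives $2\langle\Phi(u),\Delta u\rangle\le-2F(u)+C$. By (A3) and Young's inequality, $-2\langle\Phi(u),\Delta w\rangle\le F(u)+C(1+\norm{\Delta w}_{p+1}^{p+1})$. The sum of these two inequalities is \eqref{static}.

\textbf{Case (ii).} Let $G:=\int_\Lambda\Phi'(u)|\nabla u|^2d\xi=\norm{\nabla\zeta(u)}_2^2$. Poincar\'e's inequality gives $a\lambda_1\norm u_{p+1}^{p+1}\le G+C$. Together with Young's inequality and the bound on $\Phi'$, this yields
\begin{align*}
 2\langle\Phi(u),\Delta z\rangle&=-2G+2\int_\Lambda\Phi'(u)\nabla u\cdot\nabla w\,d\xi
 \le-\tfrac74G+4\int_\Lambda\Phi'(u)|\nabla w|^2d\xi\\
 &\le-\tfrac32G+C\big(1+\norm{\nabla w}_{p+1}^{p+1}\big).
\end{align*}
Next, $|\nabla\Phi(u)|^q\le\Phi'(u)|\nabla u|^2+\Phi'(u)^{\frac{p+1}{p-1}}$ if $p>1$, while $|\nabla\Phi(u)|^2\le C\Phi'(u)|\nabla u|^2$ if $p=1$. In either case $\norm{\nabla\Phi(u)}_q^q\le C(1+G)$. So $F(u)\le\frac32G+C$ if $\kappa$ is small enough, and \eqref{static} follows.

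Now suppose that $Z_{t_1}\in L^2(\Lambda)$. Let $Z^n_t\in\operatorname{span}\{e_1,\dots,e_n\}$ be the Galerkin approximations, defined by
\begin{equation}\label{galerkin}
 \langle Z^n_t,e_i\rangle=\langle Z_{t_1},e_i\rangle+\int_{t_1}^t\langle\Phi(S^n_r),\Delta e_i\rangle\,dr,\qquad i\le n,
\end{equation}
where $S^n:=Z^n+N$. Then $\frac d{dt}\norm{Z^n_t}_2^2=2\langle\Phi(S^n_t),\Delta Z^n_t\rangle$, so \eqref{static} gives \eqref{L2} for $Z^n$ and $S^n$. The standard construction of solutions \cite[proof of Theorem 4.2.4]{PR07} shows that, along a subsequence, $S^n\rightharpoonup S$ in $L^{p+1}((t_1,t_2)\times\Lambda)$ and $\Phi(S^n)\rightharpoonup\Phi(S)$ in $L^q((t_1,t_2)\times\Lambda)$. In case (ii) the bound just obtained upgrades the latter to weak convergence in $L^q(t_1,t_2;H^{1,q}_0)$. By \eqref{galerkin}, the bounded sequence $(Z^n_{t_2})$ converges weakly to $Z_{t_2}$ in $L^2(\Lambda)$. Weak lower semicontinuity of the norms gives \eqref{L2}. Finally, the choice $t_1=s$ shows that $Z_t\in L^2(\Lambda)$ for all $t\ge s$, so every $t_1\ge s$ is admissible.
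\end{proof}

\begin{remark}
Let $\alpha>0$, with $\alpha\le a\lambda_1/2$ if $p=1$. Then
\[
 F(S_r)\ge2\alpha\norm{S_r}_2^2-C_\alpha\ge\alpha\norm{Z_r}_2^2-2\alpha\norm{N_r}_2^2-C_\alpha ,
\]
which puts \eqref{L2} in the form stated in \cite[Theorem 3.1]{BGLR11}. Also, $Z$ is continuous in $H$ and locally bounded in $L^2(\Lambda)$, hence weakly continuous in $L^2(\Lambda)$. By \eqref{L2} it is then strongly right continuous there.
\end{remark}

\begin{corollary}
Under Hypothesis \ref{hyp2} the sets $K(\omega)$, and so $P$-a.s.\ the sets $A(\omega)$, are bounded in $L^2(\Lambda)$.
\end{corollary}

\begin{proof}
By \eqref{energy}, for $s=-1$ and all $x\in\mathcal B(\omega)$,
\begin{equation}\label{M}
 \int_{-1}^0\norm{Z_r}_2^2\,dr\le M(\omega):=\frac2a\Big(\big(R(\omega)+\norm{N_{-1}}_H\big)^2+\int_{-1}^0g_r\,dr\Big).
\end{equation}
So $\norm{Z_r}_2^2\le M(\omega)$ for some $r\in(-1,0)$. Apply \eqref{L2} on $[r,0]$, and recall that closed balls of $L^2(\Lambda)$ are closed in $H$.
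\end{proof}

\section{Concluding remark on finite coverings}

The argument of Section 3 has a quantitative version, which needs only Hypothesis \ref{hyp}. For $B\subset H$, let $\mathcal P_\varepsilon(B)$ be the largest number of points of $B$ with mutual $H$-distances greater than $\varepsilon$. With $M(\omega)$ as in \eqref{M},
\[
 \mathcal P_\varepsilon(K(\omega))\le2\,\mathcal P_\varepsilon\big(\{v:\norm v_2^2\le2M(\omega)\}\big),\qquad\varepsilon>0 .
\]
Indeed, take $n$ solutions starting in $\mathcal B(\omega)$ at time $-1$ whose mutual distances at time $0$ exceed $\varepsilon$. Since the flow is nonexpansive, their mutual distances exceed $\varepsilon$ at every $r\in[-1,0]$. By \eqref{M} there is an $r$ with $\sum_{i=1}^n\norm{Z^i_r}_2^2\le nM(\omega)$, and at least half of the points $Z^i_r$ then satisfy $\norm{Z^i_r}_2^2\le2M(\omega)$. Taking the closure does not change $\mathcal P_\varepsilon$, so the claim follows. Thus, even where no $L^2$-bound for the attractor is available, the number of $\varepsilon$-balls needed to cover it is controlled by the packing number of an explicit ball of $L^2(\Lambda)$.

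\end{document}
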